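\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\AD}{\mathsf{AD}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{{\upharpoonright}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Strong homogeneity under determinacy]{A short proof that zero-dimensional homogeneous spaces are strongly homogeneous under determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carroy, Medini and M\"uller proved that, under the Axiom of Determinacy, every zero-dimensional homogeneous separable metrizable space that is not locally compact is strongly homogeneous. We give a short proof from textbook facts. It uses no structure theory of Wadge classes and no classification of Borel spaces, and it treats spaces of all complexities at once. The main new tool is a game in which one player tries to guess the moves of the other. The same lemmas give the uniqueness theorem of Carroy, Medini and M\"uller.
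\end{abstract}

\maketitle

\section{Introduction}

We work in $\mathsf{ZF}+\mathsf{DC}$, and $\AD$ denotes the Axiom of Determinacy. Spaces are separable and metrizable, and $\approx$ means ``is homeomorphic to''. A space is \emph{zero-dimensional} if it is nonempty and has a base of clopen sets. It is \emph{homogeneous} if its homeomorphism group acts transitively, and \emph{strongly homogeneous} if it is homeomorphic to each of its nonempty clopen subspaces.

\begin{theorem}\label{main}
Assume $\AD$. Let $X$ be a zero-dimensional space that is not locally compact. Suppose that $X$ is homogeneous, or merely that every orbit of its homeomorphism group is dense. Then every nonempty open subspace of $X$ is homeomorphic to $X$. In particular, $X$ is strongly homogeneous.
\end{theorem}

\subsection*{Previous results}
The strong homogeneity of homogeneous $X$ is due to van Engelen \cite[Corollary 4.4.6]{vE} for Borel spaces, and to Carroy, Medini and M\"uller \cite[Theorem 1.1]{CMM1} in general. It fails under the Axiom of Choice, by an example of van Douwen (see \cite{vD} and \cite[Theorem 1.2]{CMM1}).

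The proof in \cite{CMM1} has two cases. For spaces in the class $\Delta(\mathsf{D}_\omega(\mathbf{\Sigma}^0_2))$ it quotes van Engelen's result, which rests on his classification of these spaces. For the remaining spaces it shows that a theorem of Steel \cite{St} applies to the Wadge class of $X$. This uses Van Wesep's theorem on Hausdorff operations, the theory of levels and expansions, and a closure theorem of Andretta, Hjorth and Neeman \cite{AHN}. Van Wesep's theorem can now be avoided by the methods of \cite{CMM2}; see \cite[Section 4]{MV}. The most recent treatment known to us, Medini's classification \cite{Me}, still rests on the structure theory of Wadge classes and still leaves the spaces of low complexity to van Engelen's work.

\subsection*{What is new}
Our contribution is the proof. The weaker hypothesis in Theorem \ref{main} is a by-product. View $X$ as a dense subset of the Cantor set. There are four steps, each proved in full.
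\begin{enumerate}
\item On some basic clopen set $V$, continuous maps cannot exchange $X$ with its complement, even locally and modulo countable subsets of $X$.
\item A game then gives, for each basic clopen $W\subseteq V$, a continuous map $V\to W$ which, off a countable subset of $X$, preserves membership in $X$ and is injective on $X$.
\item Homogeneity repairs this map at the countably many bad points. The result is a closed embedding of $X\cap V$ into $X\cap W$.
\item A back-and-forth construction turns closed embeddings into homeomorphisms.
\end{enumerate}
Steps (2) and (3) are, to our knowledge, new. Tolerating a countable error and repairing it afterwards removes the need both for closure properties of Wadge classes and for a separate treatment of low complexity.

Step (1) adapts the Martin--Monk argument \cite[21.15]{Ke}, in the spirit of the Steel--Van Wesep analysis of selfdual sets \cite{VW}. The game in step (2) is a Wadge game with passes, to which we add guesses. The idea of gaining injectivity by making a player wait comes from Harrington's lemma \cite[Lemma 3]{St}. Step (4) is known, and we include its proof for completeness. Its method is that of Knaster and Reichbach \cite{KR}, and versions of it are due to Steel \cite{St}, van Engelen, Ostrovsky and Medvedev. Michalewski combined it with Harrington's lemma; see \cite[Section 3]{AM} for this history.

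Section \ref{sec:unique}, which is not needed for Theorem \ref{main}, derives the uniqueness theorem \cite[Theorem 15.2]{CMM1} from the same lemmas.

\subsection*{Conventions}
Let $C=2^\omega$, with $d(x,y)=2^{-n}$ when $x$ and $y$ first differ at $n$. A \emph{cylinder} is the set of all extensions in $C$ of a finite binary sequence. Deleting that sequence identifies the cylinder with $C$. A \emph{closed embedding} is a homeomorphism onto a closed subspace.

Besides the Baire category theorem, the proof of Theorem \ref{main} uses only the following facts.
\begin{itemize}
\item A $G_\delta$ subset of $C$ is completely metrizable \cite[3.11]{Ke}.
\item A zero-dimensional space without isolated points embeds densely in $C$ \cite[7.4, 7.8]{Ke}.
\item Under $\AD$, every subset of $C$ has the Baire property \cite[Theorem 33.3]{Je}, and so is meager or comeager in some cylinder.
\end{itemize}

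\section{A cylinder without switches}

Fix $X\subseteq C$. A \emph{switch} is a continuous map $g$ between subsets of $C$ such that $g(y)\in X\iff y\notin X$ for all $y$ in its domain. For Theorem \ref{main}, the family $\I$ below will consist of the countable subsets of $X$.

\begin{lemma}\label{switch}
Assume $\AD$. Let $\I$ be a family of meager $F_\sigma$ subsets of $C$ that contains $\varnothing$ and is closed under finite unions, and let $V_0$ be a cylinder. Then there are a cylinder $V\subseteq V_0$ and a set $D\in\I$ such that there is no switch
\[
W\setminus E\longrightarrow V\setminus D
\]
with $W\subseteq V$ a cylinder and $E\in\I$.
\end{lemma}

\begin{proof}
Suppose not. Starting with $V_0$ and $D_0=\varnothing$, we construct decreasing cylinders $V_n$ and increasing sets $D_n\in\I$. Each $P_n=V_n\setminus D_n$ is a nonempty $G_\delta$ set, and when it is defined we fix a complete compatible metric $\rho_n$ on it.

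Given $V_n$ and $D_n$, take a switch $g\colon W\setminus E\to P_n$ with $W\subseteq V_n$ a cylinder and $E\in\I$. Put $D_{n+1}=D_n\cup E$. Let
\[
g_n^0,\,g_n^1\colon W\setminus D_{n+1}\longrightarrow P_n
\]
be the inclusion and the restriction of $g$, respectively. By continuity, there is a cylinder $V_{n+1}\subseteq W$ such that each of the finitely many sets
\[
(g_k^{i_k}\circ\dots\circ g_n^{i_n})[P_{n+1}]\qquad(k\le n,\ \ i_k,\dots,i_n\in\{0,1\})
\]
has $\rho_k$-diameter at most $2^{-n}$. Pick $p_n\in P_{n+1}$.

For $z\in C$ and $k\in\omega$, the limit
\[
x_k(z)=\lim_{n\to\infty}(g_k^{z(k)}\circ\dots\circ g_n^{z(n)})(p_n)
\]
exists in $P_k$, since the terms from index $n$ on lie in a set of $\rho_k$-diameter at most $2^{-n}$. It depends only on $z(k),z(k+1),\dots$, and continuity gives
\[
x_k(z)=g_k^{z(k)}(x_{k+1}(z)).
\]

Suppose that $z$ and $z'$ differ exactly at $k$. Then $x_{k+1}(z)=x_{k+1}(z')$, so exactly one of $x_k(z)$ and $x_k(z')$ is in $X$. Applying the same inclusions and switches to both points, we see that exactly one of $x_0(z)$ and $x_0(z')$ is in $X$. Thus flipping any one coordinate exchanges $Z=\{z:x_0(z)\in X\}$ with its complement.

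But $Z$ is meager or comeager in some cylinder, and flipping a large enough coordinate is a homeomorphism of that cylinder. So $Z$ and its complement are both meager there, a contradiction.
\end{proof}

\section{The guessing game}

For Theorem \ref{main} we need only the case $S=B$ of the next lemma.

\begin{lemma}\label{game}
Assume $\AD$. Let $V,W$ be cylinders, let $A,D\subseteq V$, and let $B,S\subseteq W$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There are a continuous $g\colon W\to V\setminus D$ and a countable $E\subseteq S$ such that $g(y)\in A\iff y\notin B$ for all $y\in W\setminus E$.
\item[(b)] There is a continuous $f\colon V\to W$ with nowhere dense range such that $x\in A\iff f(x)\in B$ for all $x\in V\setminus D$, and $f$ is injective on $f^{-1}[S]\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $V=W=C$. In round $n$, player I either plays a bit or passes, and in both cases he also announces a \emph{guess} $b(n)\in\{0,1\}$. Player II then plays a bit $y(n)$. The guess is \emph{right} if $b(n)=y(n)$. Let $x$ be the sequence of bits played by I, ignoring passes and guesses. We say that his moves \emph{spell} $x$. Player I wins if and only if $x$ is infinite, $x\notin D$, and at least one of the following holds:
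\begin{enumerate}
\item[(i)] $x\in A\iff y\notin B$;
\item[(ii)] $y\in S$, and all but finitely many guesses are right.
\end{enumerate}
By $\AD$, one of the players has a winning strategy.

\smallskip
\emph{Suppose that I has one.} Let $g(y)$ be the sequence it spells against $y$. Then $g\colon C\to C\setminus D$ is continuous. The guess $b(n)$ is a function of $y\re n$, so a sequence $y$ that is guessed right from round $m$ on is determined by $y\re m$. Hence the set $E$ of those $y$ for which (ii) holds is a countable subset of $S$. For all other $y$ we have (i). This gives (a).

\smallskip
\emph{Suppose that II has one.} Write $\tau(\alpha)\in C$ for its response to an infinite sequence $\alpha$ of moves of I, so that $\tau(\alpha)\re m$ depends only on $\alpha\re m$.

Order $2^{<\omega}$ first by length and then lexicographically, and call this order $\prec$. By recursion along $\prec$ we define numbers $m_t$, infinite sequences of moves $\alpha_t$ spelling $t$, and points $y_t=\tau(\alpha_t)$. Let $m_\varnothing=0$, and let $\alpha_\varnothing$ always pass and guess $0$. For $t=s^\frown i$, choose $m_t\ge 2|t|$ larger than all earlier $m_u$ and so large that
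\begin{equation}\label{separate}
\text{if }u,v\prec t\text{ and }y_u\re m_t=y_v\re m_t,\text{ then }y_u=y_v.
\end{equation}
This is possible because $t$ has finitely many predecessors. Let $\alpha_t$ agree with $\alpha_s$ before round $m_t$, play the bit $i$ in round $m_t$, and pass ever after. In each round $n\ge m_t$, let it guess $y_s(n)$. In words, I guesses that his new bit will not change II's response.

For $x\in C$, the sequences $\alpha_{x\re n}$ converge to a sequence $\alpha_x$ that spells $x$. Put $f(x)=\tau(\alpha_x)$. Since $\alpha_x$ and $\alpha_{x\re n}$ agree before round $m_{x\re(n+1)}$,
\begin{equation}\label{approx}
f(x)\text{ and }y_{x\re n}\text{ agree below }m_{x\re(n+1)}.
\end{equation}
So $f$ is continuous, and for each $n$ its values have at most $2^n$ initial segments of length $2n$. Its range therefore contains no cylinder and, being compact, is nowhere dense. Because $\tau$ is winning, $x\in A\iff f(x)\in B$ for all $x\notin D$.

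Finally, suppose that $f(x)=f(x')=y$ with $x\ne x'$, say $x\re k\prec x'\re k$. Write the sequence
\[
x\re k\prec x'\re k\prec x\re(k+1)\prec x'\re(k+1)\prec\cdots
\]
as $t_0\prec t_1\prec t_2\prec\cdots$. By \eqref{approx}, both $y_{t_j}$ and $y_{t_{j+1}}$ agree with $y$ below $m_{t_{j+2}}$. By \eqref{separate}, they are equal. So the sequence $(y_{t_j})$ is constant, and its value is its limit $y$. All guesses in $\alpha_x$ from round $m_{x\re(k+1)}$ on are read off these points, and are therefore right. Since II wins this play, $x\in D$ or $y\notin S$. This gives (b).
\end{proof}

\section{Repairing countably many points}

\begin{lemma}\label{repair}
Let $X\subseteq C$ be dense, and suppose that every orbit of the homeomorphism group of $X$ is dense. Let $V,W$ be cylinders, and let $D\subseteq X$ be countable. Suppose that $f\colon V\to W$ is continuous, has nowhere dense range, is injective on $(X\cap V)\setminus D$, and satisfies $x\in X\iff f(x)\in X$ for all $x\in V\setminus D$. Then there is a closed embedding of $X\cap V$ into $X\cap W$.
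\end{lemma}

\begin{proof}
List $D\cap V$ as $p_0,p_1,\dots$ (the list may be finite or empty). We choose pairwise disjoint clopen sets $U_k\subseteq V$ covering $D\cap V$, and pairwise disjoint clopen sets $R_k\subseteq W\setminus f[V]$. If $p_k\in\bigcup_{j<k}U_j$, put $U_k=R_k=\varnothing$. Otherwise choose, in this order:
\begin{itemize}
\item a cylinder $O_k\subseteq W\setminus\bigcup_{j<k}R_j$ containing $f(p_k)$, of diameter at most $2^{-k}$;
\item a cylinder $R_k\subseteq O_k\setminus f[V]$;
\item a homeomorphism $h_k$ of $X$ with $h_k(p_k)\in R_k$;
\item a cylinder $U_k\subseteq V\setminus\bigcup_{j<k}U_j$ containing $p_k$, so small that $f[U_k]\subseteq O_k$ and $h_k[X\cap U_k]\subseteq R_k$.
\end{itemize}
Define $e\colon X\cap V\to X\cap W$ to be $h_k$ on $X\cap U_k$ and $f$ elsewhere. It is injective, because the $R_k$ are disjoint from each other and from $f[V]$. Moreover,
\begin{equation}\label{close}
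d(e(x),f(x))\le 2^{-k}\qquad\text{for }x\in X\cap U_k.
\end{equation}
Thus $e$ is the uniform limit of the continuous maps $X\cap V\to W$ obtained from $f$ by making only the first $n$ changes. So $e$ is continuous.

Since $V$ is compact, to prove that $e$ is a closed map it suffices to show the following: if $x_j\in X\cap V$, $x_j\to x\in V$ and $e(x_j)\to y\in X$, then $x\in X$.

If $x\in U_k$ for some $k$, then $x_j=h_k^{-1}(e(x_j))$ for large $j$, so $x=h_k^{-1}(y)\in X$. Otherwise $x\notin D$, and each $U_k$ contains $x_j$ for only finitely many $j$. Then \eqref{close} gives $f(x)=\lim f(x_j)=\lim e(x_j)=y\in X$, and hence $x\in X$.
\end{proof}

\section{Back and forth}

The last assertion of the following lemma is used only in Section \ref{sec:unique}.

\begin{lemma}\label{backforth}
Let $X,Y\subseteq C$ be dense, and either both meager or both comeager. Suppose that for every cylinder $N$ there are closed embeddings $X\to Y\cap N$ and $Y\to X\cap N$. Then $X\approx Y$.

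If for every cylinder $N$ there are continuous injections $e,e'\colon C\to N$ with $e^{-1}[Y]=X$ and $(e')^{-1}[X]=Y$, then some homeomorphism of $C$ maps $X$ onto $Y$.
\end{lemma}

\begin{proof}
Let $L$ be a nonempty closed nowhere dense subset of a cylinder $M$. The \emph{gaps} of $L$ in $M$ are the maximal cylinders contained in $M\setminus L$. They partition $M\setminus L$, and the diameters of any sequence of distinct gaps tend to $0$. We need two observations.
\begin{enumerate}
\item[(G1)] If $F$ is dense in $L$ and $G$ is a gap, then $\diam(G\cup\{a\})\le 2\diam G$ for some $a\in F$. Indeed, the next larger cylinder containing $G$ meets $L$.
\item[(G2)] Every cylinder $O\subseteq M$ that meets $L$ contains infinitely many gaps. Indeed, the union of the gaps inside $O$ is $O\setminus L$, which is not closed.
\end{enumerate}

\emph{One step.} Let $M,N$ be cylinders, and let $K\subseteq C$ be closed and nowhere dense. Adding a point to $K$ if necessary, assume that $K\cap M\neq\varnothing$. Add to $K\cap M$ one point of $X$ from each of its gaps in $M$. By (G1) and (G2), the resulting set $L$ is closed and nowhere dense, and $F=X\cap L$ is dense in $L$. In particular $K\cap M\subseteq\overline F$, where closures are taken in $C$.

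Restrict a closed embedding $X\to Y\cap N$ to a homeomorphism $h\colon F\to F'$. Since $F$ is closed and nowhere dense in $X$, the set $F'$ is closed and nowhere dense in $Y$. So $\overline{F'}$ is nowhere dense in $N$, and $Y\cap\overline{F'}=F'$.

We list without repetition the gaps $M_0,M_1,\dots$ of $\overline F$ in $M$ and the gaps $N_0,N_1,\dots$ of $\overline{F'}$ in $N$, and choose points $a_k\in F$, so that
\begin{equation}\label{anchor}
\diam(M_k\cup\{a_k\})\to0\quad\text{and}\quad\diam(N_k\cup\{h(a_k)\})\to0.
\end{equation}
For even $k$, let $M_k$ be the first unused gap in a fixed enumeration of the cylinders, and choose $a_k$ by (G1). Then use (G2) to choose an unused $N_k$ with $\diam(N_k\cup\{h(a_k)\})\le2^{-k}$. For odd $k$, exchange the two sides.

Call the pairs $(M_k,N_k)$ the \emph{children} of $(M,N)$. They consist of proper subcylinders of $M$ and $N$, and every $M_k$ misses $K$. By exchanging $X$ and $Y$, we can instead arrange that every $N_k$ misses $K$.

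\smallskip
\emph{Iteration.} Choose closed nowhere dense sets $K_0\subseteq K_1\subseteq\cdots$ such that $C\setminus\bigcup_nK_n$ is either contained in $X\cap Y$ or disjoint from $X\cup Y$. Build a tree of pairs with root $(C,C)$ by applying the step to each pair on level $n$ with $K=K_n$. Make the first coordinates of the children miss $K_n$ if $n$ is even, and the second coordinates if $n$ is odd. Along an infinite branch, the cylinders shrink to a pair of points $(x,y)$. Both lie outside $\bigcup_nK_n$, so $x\in X\iff y\in Y$.

Let $H$ be the union of the maps $h$ attached to the nodes, together with all pairs $(x,y)\in X\times Y$ given by infinite branches. Each point of $X$ either lies in the set $F$ of exactly one node or follows exactly one infinite branch, and not both. The same holds for $Y$ and the sets $F'$. Hence $H\colon X\to Y$ is a bijection, and $H[X\cap M]=Y\cap N$ for every node $(M,N)$.

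This last property makes $H$ continuous at points that follow an infinite branch. Now let $x$ lie in the set $F$ of a node $(M,N)$. As $H\re F=h$ is continuous, it suffices to consider sequences $x_j\to x$ with $x_j\in X\cap M_{k_j}$. Each $M_k$ is closed and misses $x$, so $k_j\to\infty$. By \eqref{anchor} we get $a_{k_j}\to x$, so $h(a_{k_j})\to h(x)$. Since $H(x_j)\in N_{k_j}$, a second use of \eqref{anchor} gives $H(x_j)\to h(x)=H(x)$. So $H$ is continuous, and by symmetry so is $H^{-1}$.

For the last assertion, use the restrictions of the given injections as the closed embeddings. By compactness, each $h$ then extends to a homeomorphism $\overline F\to\overline{F'}$. Define $H$ using these extensions and all infinite branches. The same argument shows that it is a homeomorphism of $C$, and it extends the previous map $X\to Y$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The points of $X$ that have a compact neighborhood form an open set invariant under homeomorphisms. If it were nonempty, it would meet every orbit and so be all of $X$. Hence it is empty. We may therefore assume that $X$ is a dense subset of $C$, and then $X$ contains no cylinder.

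Choose a cylinder $V_0$ in which $X$ is meager or comeager. Apply Lemma \ref{switch} to the family of countable subsets of $X$, obtaining $V\subseteq V_0$ and $D$. Put $T=X\cap V$.

Let $W\subseteq V$ be any cylinder. Apply Lemma \ref{game} with $A=T$, with $B=S=X\cap W$, and with $D\cap V$ in place of $D$. Alternative (a) would give a switch $W\setminus E\to V\setminus D$ with $E\subseteq X$ countable, contrary to the choice of $V$ and $D$. So (b) holds, and Lemma \ref{repair} gives a closed embedding $T\to X\cap W$.

By restriction, there is a closed embedding $X\cap W'\to X\cap W$ for all cylinders $W,W'\subseteq V$. Identifying $V$ and $W$ with $C$ and applying Lemma \ref{backforth}, we get
\[
X\cap W\approx T\qquad\text{for every cylinder }W\subseteq V.
\]

Every nonempty open subset of $T$ has the form $X\cap O$ with $O\subseteq V$ open. By deleting from $O$ one point of $O\setminus X$, we may assume that $O$ is not compact. Then $O$ is a disjoint union of infinitely many cylinders, so $X\cap O\approx\omega\times T$, where $\omega$ is discrete.

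Finally, let $U\subseteq X$ be nonempty and open. Every orbit meets $T$, so each point of $U$ has a clopen neighborhood in $U$ that is homeomorphic to an open subset of $T$. Take a countable subcover, make it disjoint, and discard empty sets. This partitions $U$ into countably many clopen copies of $\omega\times T$. Hence $U\approx\omega\times T$. The same applies to $X$ itself, so $U\approx X$. \qed

\begin{remark}
We used $\AD$ only for the Baire property of $X$ and of a continuous preimage of $X$, and for games whose payoff sets are Boolean combinations of Borel sets and Borel preimages of $X$. So the proof also gives the Borel case from Borel determinacy, and the projective case from projective determinacy. A footnote in \cite{CMM1} observes that the argument there needs only the Baire property and Wadge's lemma. Ours uses the determinacy of the guessing game in place of Wadge's lemma.
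\end{remark}

\section{The uniqueness theorem}\label{sec:unique}

Two subsets of $C$ are \emph{Wadge equivalent} if each is the preimage of the other under a continuous map $C\to C$. Let $\B$ be the family of finite Boolean combinations of $F_\sigma$ subsets of $C$. Since $\B\subseteq\Delta(\mathsf{D}_\omega(\mathbf{\Sigma}^0_2))$, the following contains \cite[Theorem 15.2]{CMM1}.

\begin{theorem}\label{unique}
Assume $\AD$. Let $X,Y\subseteq C$ be dense, homogeneous and Wadge equivalent, with $X\notin\B$. Suppose that they are both meager in themselves or both Baire spaces. Then some homeomorphism of $C$ maps $X$ onto $Y$.
\end{theorem}

\begin{proof}
The family $\B$ is closed under preimages by continuous maps whose domains are $G_\delta$ subsets of $C$. In particular $Y\notin\B$, so the hypotheses are symmetric. A dense Baire subspace of $C$ is nonmeager in every cylinder, hence comeager by the Baire property. So $X$ and $Y$ are both meager or both comeager in $C$. By Lemma \ref{backforth} and symmetry, it suffices to find, for each cylinder $N$, a continuous injection $f\colon C\to N$ with $f^{-1}[X]=Y$.

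Since $X$ is not $F_\sigma$, it is not locally compact. By Theorem \ref{main}, $X\cap M\approx X\cap N$ for all cylinders $M,N$. Lavrentiev's theorem \cite[3.9]{Ke} states that a homeomorphism between subsets of completely metrizable spaces extends to a homeomorphism between $G_\delta$ sets. So there is a homeomorphism $\varphi_{M,N}$ between $G_\delta$ subsets of $M$ and $N$ that maps $X\cap M$ onto $X\cap N$. On its domain, $\varphi_{M,N}(x)\in X\iff x\in X$.

Let $\I$ be the family of $F_\sigma$ sets $E\subseteq C$ with $X\cap E\in\B$. It is closed under finite unions, and it contains all countable sets and the sets $M\setminus\operatorname{dom}\varphi_{M,N}$. Its members are meager. Otherwise one of them would contain a cylinder $M$, and we would have $X=\varphi_{C,M}^{-1}[X\cap M]\in\B$. Moreover:
\begin{enumerate}
\item[$(*)$] Let $M$ be a cylinder and let $E_1,E_2\in\I$. If $\psi\colon M\setminus E_1\to C$ is continuous and either preserves or reverses membership in $X$, then $E_1\cup\psi^{-1}[E_2]\in\I$.
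\end{enumerate}
Indeed, $\psi^{-1}[E_2]=L\setminus E_1$ for some $F_\sigma$ set $L$, so the union is $F_\sigma$. Also, $X\cap\psi^{-1}[E_2]$ equals $\psi^{-1}[E_2\cap X]$ or $\psi^{-1}[E_2\setminus X]$, so it is in $\B$.

Let $V$ and $D$ be given by Lemma \ref{switch} for this $\I$ and $V_0=C$. Fix a continuous $r\colon C\to C$ with $Y=r^{-1}[X]$. Given a cylinder $N$, apply Lemma \ref{game} with $(C,N,Y,\varnothing,X\cap N,N)$ in place of $(V,W,A,D,B,S)$. If (a) holds, with witnesses $g$ and $E$, then $u=(r\circ g)\re(N\setminus E)$ is a switch. Using $(*)$ three times, pull $D$ back through $\varphi_{C,V}$, then $u$, then $\varphi_{V,N}$. We obtain $E'\in\I$ such that
\[
\varphi_{C,V}\circ u\circ\varphi_{V,N}\colon V\setminus E'\longrightarrow V\setminus D
\]
is a well-defined switch. This contradicts the choice of $V$ and $D$. So (b) holds, and it provides the required $f$.
\end{proof}

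\end{document}
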